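\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Supercritical Choquard equations]{Isolated singularities of Choquard equations in the whole supercritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions $u\in L^p(\R^N)$ of $-\Delta u+u=I_\alpha[u^p]u^q$ in $\R^N\setminus\{0\}$ that vanish at infinity, where $N\ge3$, $0<\alpha<N$, $p>0$ and $q\ge1$. Chen and Zhou classified their singularities for subcritical $(p,q)$, and showed that there is no Dirac mass otherwise. For every supercritical pair we find the exact order of every singular solution, and we give a necessary and sufficient condition for such solutions to exist. For $q=p-1$ the condition is explicit, and the quotient of $u$ by its profile always converges. For general $(p,q)$ convergence is false: if $\alpha>N-2$, there are oscillating singular solutions for an open set of exponents.
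\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior at the origin of positive solutions of
\begin{equation}\label{eq}
-\Delta u+u=I_\alpha[u^p]u^q\quad\text{in }\R^N\setminus\{0\},\qquad \lim_{|x|\to\infty}u(x)=0,
\end{equation}
where $N\ge3$, $\alpha\in(0,N)$, $p>0$, $q\ge1$ and
$I_\alpha[F](x)=\int_{\R^N}|x-y|^{\alpha-N}F(y)\,dy$.
The case $q=p-1$ is the usual Choquard equation; see \cite{MVS} for its physical background. By a \emph{solution} of \eqref{eq} we mean, as in \cite{CZ}, a positive classical solution in $L^p(\R^N)$. It is \emph{singular} if it is unbounded near the origin. Bounded solutions extend to classical solutions in $\R^N$.

For $-\Delta u=u^q$, isolated singularities were classified by Lions \cite{L}, Aviles \cite{A}, Gidas and Spruck \cite{GS}, and Caffarelli, Gidas and Spruck \cite{CGS}. Singular solutions of $-\Delta u+u=u^q$ were studied in \cite{NS,JPY}. For \eqref{eq}, Chen and Zhou \cite[Theorem 1.1 and Section 2]{CZ} proved the following. For every solution, $u$ and $I_\alpha[u^p]u^q$ are integrable, $I_\alpha[u^p]$ and $e^{\theta|x|}u$ vanish at infinity for all $\theta<1$, and
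\begin{equation}\label{dist}
-\Delta u+u=I_\alpha[u^p]u^q+k\delta_0\quad\text{in }\mathcal D'(\R^N),\qquad k\ge0 .
\end{equation}
The pair $(p,q)$ is called \emph{supercritical} if
$$p+q\ge\frac{N+\alpha}{N-2}\quad\text{or}\quad p\ge\frac N{N-2}\quad\text{or}\quad q\ge\frac N{N-2},$$
and subcritical otherwise. For subcritical pairs, singular solutions exist \cite[Theorem 1.2]{CZ} and are asymptotic to a positive multiple of $|x|^{2-N}$. For supercritical pairs, their theorem says that $k=0$. It does not say whether singular solutions exist or how they behave.

The case $q<1$ is treated in \cite{CZ2}, and related inequalities and equations in a punctured ball in \cite{GT,GY}. For Hartree equations without the term $u$, symmetry and upper bounds are proved in \cite{AFPY,CGJ}; see \cite{GJY} for fractional equations. The result closest to ours is due to Feng and Yang \cite{FY}. For $-\Delta u=I_\alpha[u^p]u^{p-1}$ with $p=\frac{N+\alpha}{N-2}$, they show that singular solutions are comparable to $|x|^{-(N-2)/2}$, and they classify them for certain $\alpha$. These works do not classify the supercritical singularities of \eqref{eq}.

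Throughout the paper we write
$$n=N-2,\qquad m=p+q-1,\qquad \beta=\frac{2+\alpha}{m},\qquad \kappa=\min\Big\{\beta,\frac2{q-1}\Big\}.$$
Thus $\kappa=\frac2{q-1}$ if $p\beta\le\alpha$, and $\kappa=\beta$ if $p\beta\ge\alpha$. A pair is supercritical exactly when $\kappa\le n$ or $pn\ge N$. Hence a supercritical pair has $\kappa\le n$ if $p\beta<N$, and $pn\ge N$ if $p\beta\ge N$. Put $L=\log(1/|x|)$ and $\Phi(x)=|x|^{-\kappa}\Psi$, where $\Psi$ is given by the following table.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l}
 &\ \kappa<n\ &\ \kappa=n\\ \hline
p\beta<\alpha&1&\ L^{-n/2}\\ \hline
 & &\ L^{-n/2}\quad\text{if }\alpha>2\\
p\beta=\alpha&L^{-1/m}&\ L^{-n/2}(\log L)^{-n/4}\quad\text{if }\alpha=2\\
 & &\ L^{-2/m}\quad\text{if }\alpha<2\\ \hline
\alpha<p\beta<N&1&\ L^{-1/m}\\ \hline
p\beta=N&\text{---}&\ L^{-2/m}
\end{array}
$$
For $\alpha<z<N$, define $\Lambda(z)$ by $I_\alpha[|x|^{-z}]=\Lambda(z)|x|^{\alpha-z}$.

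\begin{theorem}\label{T1}
Let $(p,q)$ be supercritical and let $u$ be a singular solution of \eqref{eq}. Then $u$ is radial and nonincreasing,
\begin{equation}\label{adm}
p\beta<N\qquad\text{or}\qquad p\beta=pn=N,
\end{equation}
and
\begin{equation}\label{order}
0<\liminf_{x\to0}\frac{u(x)}{\Phi(x)}\le\limsup_{x\to0}\frac{u(x)}{\Phi(x)}<\infty .
\end{equation}
Furthermore, $(i)$ the quotient $u/\Phi$ converges as $x\to0$, except possibly when
\begin{equation}\label{int}
\alpha<p\beta<N\quad\text{and}\quad\beta<n .
\end{equation}

$(ii)$ In the range \eqref{int}, $|x|^\beta u(x)\to A:=\big(\beta(n-\beta)/\Lambda(p\beta)\big)^{1/m}$ provided that
\begin{equation}\label{wedge}
2p\beta\ge N+\alpha\quad\text{and}\quad 2(2\beta-n)>(p-q-1)_+(n-\beta).
\end{equation}
\end{theorem}

The next question is when singular solutions exist. We call $(p,q)$ a \emph{Liouville pair} if
\begin{equation}\label{E}
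-\Delta U=WU^q,\qquad W=aI_\alpha[U^p]+b,
\end{equation}
has no positive radial solution $U\in C^2(\R^N)$ for any constants $a,b\ge0$ with $a+b>0$. The integral is omitted if $a=0$.

\begin{theorem}\label{T2}
Let $(p,q)$ be supercritical. Then \eqref{eq} has a singular solution if and only if \eqref{adm} holds and $(p,q)$ is a Liouville pair. In that case, for every small $\delta>0$ there is one with $\int u\cosh(x_1/2)\,dx=\delta$.

There is no singular solution if $q\ge\frac{N+2}{N-2}$, or if $p\ge\frac{N+\alpha}{N-2}$ and $q\ge\frac{2+\alpha}{N-2}$.
\end{theorem}

All pairs with $\kappa=n$, and all pairs near them, are Liouville pairs (Lemmas \ref{comp} and \ref{liou}). So every entry of the table occurs. For the usual Choquard equation the answer is complete and explicit.

\begin{corollary}\label{C}
Let $q=p-1\ge1$. Then \eqref{eq} has a singular solution if and only if
$$p<\frac{N+\alpha}{N-2}\qquad\text{and, when }\alpha>2,\qquad p\notin\Big[\frac N{N-2},\frac{2N}{2N-2-\alpha}\Big].$$
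In the supercritical case, $u/\Phi$ has a positive finite limit for every singular solution.
\end{corollary}

For example, let $N=3$, $\alpha=2$ and $q=p-1$. A singular solution is asymptotic to a multiple of $|x|^{-1}$ if $2\le p<3$, of $|x|^{-1}L^{-1/2}$ if $p=3$, and of $|x|^{-2/(p-1)}$ if $3<p<5$. All singularities are removable if $p\ge5$.

One might expect $u/\Phi$ to converge for all $(p,q)$. It does not, even for $N=3$ and $\alpha=2$.

\begin{theorem}\label{T3}
Let $N-2<\alpha<N$. There is a nonempty open set of pairs satisfying \eqref{int} for which \eqref{eq} has uncountably many singular solutions with
$$0<\liminf_{x\to0}|x|^\beta u(x)<\limsup_{x\to0}|x|^\beta u(x)<\infty .$$
\end{theorem}

Thus \eqref{order} cannot be replaced by a limit in general. For $q\ne p-1$ we do not determine the exact subset of \eqref{int} on which convergence holds, nor an explicit description of all Liouville pairs.

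The main difficulty is the lower bound in \eqref{order}, since \eqref{eq} has no natural energy when $q\ne p-1$. If that bound failed, a blow-up would give an entire solution $U$ of \eqref{E}. We show that $U$ cannot coexist with a singular solution, by sliding $-rU'/U$ under $-ru'/u$. Contact is excluded by a correlation inequality for $I_\alpha$, proved in the Appendix.

That inequality is a form of the order-preserving property of the normalized Riesz operator. This property was used for uniqueness by Xia, Zhang and Zhang for $\alpha\ge2$ (as reported in \cite{Ma}) and by Ma \cite{Ma} for all $\alpha$; see also \cite[Lemma 2.3]{GNTW}. The constant $b$ in blow-up limits appears in \cite{GNTW}. Logarithmic derivatives are standard variables for Emden--Fowler problems \cite{BG}, and they are combined with a factorization of the kernel in \cite{FY}.

Section 2 contains symmetry and basic estimates. Theorem \ref{T1} is proved in Section 3, and the other results in Section 4. The facts about $I_\alpha$ are collected in the Appendix.

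\section{Preliminary}

Let $G$ be the fundamental solution of $-\Delta+1$ and let $\sigma=|S^{N-1}|$. We write
$$w=I_\alpha[u^p],\qquad Z=wu^{q-1},$$
so that \eqref{dist} gives $u=G*(Zu)+kG$. We often use that a convolution of nonnegative radial nonincreasing functions is radial and nonincreasing.

\begin{lemma}\label{sym}
Every singular solution of \eqref{eq} is radial and nonincreasing.
\end{lemma}

\begin{proof}
We use moving planes in integral form \cite{CLO}, with a weight that allows $p<1$. Fix $\lambda_1>0$ and $\theta\in((1-p)_+,1)$. Since $u(x)\ge cG(|x|+1)$, we have $u^{p-1}\le Ce^{\theta|x|}$ for $|x|\ge\lambda_1$.

For $\lambda\ge\lambda_1$, let $\Sigma=\{x_1>\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial\Sigma$, and put $u_\lambda(x)=u(x^\lambda)$. With $f=wu^q$, for a.e.\ $x\in\Sigma$,
\begin{equation}\label{refl}
u(x)-u_\lambda(x)\le\int_\Sigma\big(G(x-y)-G(x^\lambda-y)\big)(f-f_\lambda)(y)\,dy,
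\end{equation}
and the kernel is positive. The analogous identity holds for $w-w_\lambda$.

Let $\phi=1_\Sigma(u-u_\lambda)_+$ and $E_\lambda=\{\phi>0\}$. Since $(u^s-u_\lambda^s)_+\le\max\{s,1\}u^{s-1}\phi$ in $\Sigma$ for $s>0$, we get
$$\phi\le C\,1_{E_\lambda}\,G*\big(Z\phi+1_\Sigma u^qI_\alpha[u^{p-1}\phi]\big).$$
Put $\|\phi\|=\int\phi e^{\theta|x|}<\infty$ and $h_\lambda=(Ge^{\theta|\cdot|})*1_{E_\lambda}$. Fubini's theorem yields
$$\|\phi\|\le C\|\phi\|\Big(\sup_\Sigma h_\lambda Z+\big\|I_\alpha[1_\Sigma h_\lambda e^{\theta|\cdot|}u^q]\big\|_\infty\Big).$$
The functions $h_\lambda$ are uniformly bounded, and they tend to zero locally uniformly whenever $1_{E_\lambda}\to0$ a.e. The last factor then tends to zero, by the decay of $Z$ and $u$. In particular $\phi=0$ for large $\lambda$.

Suppose that the planes stop at $\lambda_0>0$, and take $\lambda_1=\lambda_0/2$. At $\lambda_0$ we have $u\le u_{\lambda_0}$ in $\Sigma$, and $u\not\equiv u_{\lambda_0}$ because $u$ is singular. Hence $f\le f_{\lambda_0}$ and $f\not\equiv f_{\lambda_0}$, so $u<u_{\lambda_0}$ by \eqref{refl}. Thus $1_{E_\lambda}\to0$ a.e.\ as $\lambda\to\lambda_0$, and $\phi=0$ for $\lambda$ near $\lambda_0$, a contradiction. The planes therefore reach the origin from every direction.
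\end{proof}

For radial functions we put $r=|x|$ and $t=\log r$, and a dot denotes $d/dt$. Define
$$\gamma=-\frac{\dot u}u,\qquad V=r^2Z,\qquad J=-r^{N-1}u'=r^nu\gamma,\qquad M(r)=\int_{B_r}u^p .$$
Equation \eqref{eq} gives
\begin{equation}\label{ric}
\dot\gamma=V-r^2-\gamma(n-\gamma),\qquad \dot J=(V-r^2)r^nu .
\end{equation}
For a radial solution of \eqref{E} we define $\gamma_U$, $V_U=r^2WU^{q-1}$ and $J_U$ in the same way. They satisfy \eqref{ric} without the terms $r^2$.

\begin{lemma}\label{bound}
Let $u>0$ be radial and nonincreasing, with $u=G*(Zu+\eta)$, where $Zu\in L^1$ and $0\le\eta\in C_c^\infty$ is radial. Then $J(0+)=0$, the quotient $u/G$ is nondecreasing, and
\begin{equation}\label{univ}
\frac{V-r^2}N\le\gamma\le-\frac{\dot G}G\le C(1+r),\qquad u\le Cr^{-\beta}\ \text{ for }r\le1 .
\end{equation}
Here $C$ is independent of $u$ and $\eta$, and locally uniform in $(p,q)$. If $Z\le Z_0$, then
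\begin{equation}\label{lin}
\|u\|_\infty\le C(Z_0)(\|u\|_1+\|\eta\|_\infty).
\end{equation}
\end{lemma}

\begin{proof}
We have $J(r)=\int_0^r((Z-1)u+\eta)s^{N-1}ds$. Since $Z$ and $u$ are nonincreasing, this gives the first inequality when $Z(r)\ge1$; otherwise it is trivial. The function $r^{N-1}(u'G-uG')$ is nonincreasing and vanishes at infinity, so it is nonnegative. Next,
\begin{equation}\label{wlow}
w(r)\ge(2r)^{\alpha-N}M(r)\ge cr^\alpha u(r)^p,
\end{equation}
so $c(r^\beta u)^m\le V\le C$ for $r\le1$. Finally, \eqref{lin} follows by iterating $u\le Z_0\,G*u+\|\eta\|_\infty$, because the $N$-fold convolution of $G$ is bounded.
\end{proof}

\begin{lemma}\label{entire}
Let $U$ be a positive radial solution of \eqref{E} in $\R^N$, where we allow any $p,q>0$ with $p+q>1$. Then $U$ and $W$ are nonincreasing, $0<\gamma_U<n$, $\gamma_U\le Cr^2$ and $V_U\le Nn$. If $a>0$, then $U\le Cr^{-\beta}$.
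\end{lemma}

\begin{proof}
From $J_U=\int_0^rWU^qs^{N-1}ds$ we get the monotonicity and $V_U/N\le\gamma_U\le Cr^2$ for $r\le 1$; the lower bound holds for all $r$. If $\gamma_U\ge n$ somewhere, then $\dot\gamma_U>\gamma_U(\gamma_U-n)$ forces blow-up at a finite $t$. The last claim follows from \eqref{wlow}.
\end{proof}

\begin{lemma}\label{small}
Let $u$ be a positive radial nonincreasing solution of \eqref{eq}, or of \eqref{E} in $\R^N\setminus\{0\}$. Let $0<\varepsilon<\min\{n/2,1/m\}$, and assume that $\limsup_{r\to0}V<\varepsilon(n-\varepsilon)$. Then either $u$ is bounded, or $\gamma\ge n-\varepsilon$ for small $r$.

In particular, if $u$ is a singular solution of \eqref{eq} with $k=0$ and $V\to0$ as $r\to0$, then $\gamma\to n$.
\end{lemma}

\begin{proof}
There are $c,r_1>0$ such that $\dot\gamma\le-c$ whenever $r\le r_1$ and $\varepsilon\le\gamma\le n-\varepsilon$. If $\gamma\ge\varepsilon$ at some $r\le r_1$, then following $\gamma$ backwards gives the second alternative.

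Otherwise $\gamma<\varepsilon$ on $(0,r_1]$. Then $u\le Cr^{-\varepsilon}$, the potential is $O(r^{-p\varepsilon})$, and $V\le Cr$ near $0$. Integrating $\dot\gamma\le V-(n-\varepsilon)\gamma$ shows that $\gamma$ is integrable near $t=-\infty$, so $u$ is bounded. The last statement uses \eqref{univ} and $-\dot G/G\to n$.
\end{proof}

\section{Classification of singularities}

In this section $(p,q)$ is supercritical and $u$ is a singular solution. Then $k=0$, and Lemma \ref{bound} applies with $\eta=0$. In particular $J\to0$ and $Z\to\infty$ as $r\to0$. Since $V$ is bounded and $w\ge c$ in $B_1$, we also have $u\le Cr^{-\kappa}$.

We begin with the comparison principle.

\begin{proposition}\label{slide}
Let $U$ be a positive radial solution of \eqref{E} in $\R^N$ with exponents $p_0\in(0,p]$ and $q_0\in(0,q]$, where $p_0+q_0>1$. Then $\inf\gamma\ge\sup\gamma_U$.
\end{proposition}

\begin{proof}
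We first note three properties of $\gamma$.
\begin{itemize}
\item By \eqref{univ}, $\gamma/r^2\ge(Z-1)/N\to\infty$ as $r\to0$.
\item We have $\gamma>0$. Indeed, $J(r_1)=0$ would imply $Z(r_1)<1$, and then $J<0$ for $r>r_1$.
\item We have $\gamma>n$ for large $r$. Indeed, there $V\le r^2/2$, so by \eqref{ric} a value $\gamma\le n$ would force $\gamma$ to become negative.
\end{itemize}
Consequently, for $\lambda$ in a bounded set, the inequality $\gamma(r)>\gamma_U(\lambda r)$ holds outside a fixed compact subset of $(0,\infty)$. For small $\lambda$ it holds everywhere. If it holds everywhere for all $\lambda$, we are done.

Otherwise there is a first $\lambda$ at which the graphs touch. Replacing $U$ by $U(\lambda\,\cdot)$ only changes $a$ and $b$. So we may assume that $\gamma\ge\gamma_U$, with equality at some $R>0$. In particular $u/U$ is nonincreasing.

Let $\Omega=r^nuU(\gamma-\gamma_U)$. Then $0\le\Omega\le U(0)J$, so $\Omega$ vanishes at $0$ and at $\infty$. Also $\Omega(R)=\Omega'(R)=0$. The two equations give
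$$\Omega'=r^{N-1}g\,(\zeta w-W),\qquad g=uU^{q_0},\qquad \zeta=\Big(1-\frac1Z\Big)\Big(\frac uU\Big)^{q-1}U^{q-q_0}.$$
Hence $\zeta(R)>0$. The three factors of $\zeta$ are nonincreasing and the last two are positive. So $\zeta\ge\zeta(R)$ in $B=B_R$ and $\zeta\le\zeta(R)$ outside $B$, with strict inequality for large $r$. Integrating $\Omega'$ over $(0,R)$ and over $(R,\infty)$ gives
$$\int_BgW\ge\zeta(R)\int_Bgw,\qquad \int_{B^c}gW<\zeta(R)\int_{B^c}gw .$$
These integrals are finite, because $U$ and $W$ are bounded and $u,wu\in L^1$. Therefore
\begin{equation}\label{wrong}
\int_Bgw\int_{B^c}gW<\int_BgW\int_{B^c}gw .
\end{equation}

The opposite inequality, with $\ge$, is linear in $W$. It holds for $W=1$, since $w$ is nonincreasing. If $a>0$, it holds for $W=I_\alpha[U^{p_0}]$ by Proposition \ref{corr}, with $F=U^{p_0}$ and $\psi=(u/U)^{p_0}u^{p-p_0}$. This contradicts \eqref{wrong}.
\end{proof}

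\begin{proposition}\label{nec}
The pair $(p,q)$ is a Liouville pair, and $q<\frac{N+2}n$. Moreover, $p<\frac{N+\alpha}n$ or $q<\frac{2+\alpha}n$.
\end{proposition}

\begin{proof}
We have $\inf\gamma<n$, since otherwise $J\ge nr^nu\ge nu(1)$ for $r\le1$. The function $U=(1+r^2)^{-n/2}$ has $\sup\gamma_U=n$, and it satisfies (see \cite[Chapter 4]{LL})
$$-\Delta U=NnU^{(N+2)/n},\qquad I_\alpha[U^{(N+\alpha)/n}]=cU^{(N-\alpha)/n}.$$
So it solves \eqref{E} with $a=0$ and $q_0=\frac{N+2}n$, and also with $b=0$ and $(p_0,q_0)=(\frac{N+\alpha}n,\frac{2+\alpha}n)$. Proposition \ref{slide} gives the restrictions on the exponents.

Now suppose that $U$ is a positive radial entire solution of \eqref{E} with exponents $(p,q)$. Since $q<\frac{N+2}n$, the Liouville theorem of \cite{GS} gives $a>0$. The bounds $u,U\le Cr^{-\beta}$ imply $\inf\gamma\le\beta\le\sup\gamma_U$. By Proposition \ref{slide},
$$\gamma_U\le\beta\le\gamma\quad\text{on }(0,\infty).$$
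Hence $r^\beta u$ increases to a positive finite limit as $r\downarrow0$, and $r^\beta U$ does so as $r\uparrow\infty$. Both Riesz potentials are finite, so $\alpha<p\beta<N$. Then $(q-1)\beta<2$, and the boundedness of $V_U$ gives $b=0$.

By \eqref{conv}, $V$ increases to a finite limit as $r\downarrow0$. Near $t=-\infty$ the function $\gamma-\beta$ is integrable and has bounded derivative, so it tends to $0$. By \eqref{ric}, the limit of $V$ is $\beta(n-\beta)$. The same argument applies to $U$ at infinity. Thus $V,V_U\le\beta(n-\beta)$. We have
$$\frac d{dt}\big[r^{n-\beta}u(\gamma-\beta)\big]=r^{n-\beta}u\,\big[V-r^2-\beta(n-\beta)\big]<0 .$$
If $2\beta\le n$, the nonnegative function on the left tends to $0$ as $r\to0$, which is impossible. Similarly, $r^{n-\beta}U(\gamma_U-\beta)$ is nonincreasing, and it is negative for small $r$. If $2\beta>n$, it tends to $0$ at infinity, which is again impossible.
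\end{proof}

\begin{proposition}\label{rem}
If $p\beta\ge N$, then $p\beta=pn=N$ and $V\to0$ as $r\to0$.
\end{proposition}

\begin{proof}
Let $y=r^{N/p}u$. Since $u\in L^p$ is nonincreasing, $y^p$ is bounded, integrable in $t$, and tends to $0$ as $r\to0$. By \eqref{conv} and \eqref{tails},
$$V=r^{m(\beta-N/p)}y^{q-1}K_N*y^p=o\big(r^{m(\beta-N/p)}\big).$$
So $V\to0$, and $\gamma\to n$ by Lemma \ref{small}. Then $u\in L^p$ forces $pn\le N$, and hence $pn=N$. If $p\beta>N$, then $V$ is integrable near $t=-\infty$. Since $\dot J/J\le V/\gamma$, this contradicts $J\to0$.
\end{proof}

Next we define blow-up limits when $p\beta<N$. Put
$$v=r^\beta u\quad\text{if }p\beta>\alpha,\qquad v=r^\kappa w^{1/(q-1)}u=V^{1/(q-1)}\quad\text{if }p\beta\le\alpha .$$
In both cases $v$ is bounded near $0$. If $p\beta\le\alpha$, then $u^p\le Cr^{-\alpha}$, so
$$0\le w(r)-w(2r)\le C\int\big||e_1-y|^{\alpha-N}-|2e_1-y|^{\alpha-N}\big|\,|y|^{-\alpha}dy<\infty .$$
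Whether or not the monotone function $w$ is bounded, it follows that $w(\lambda r)/w(r)\to1$ as $r\to0$, locally uniformly in $\lambda>0$.

Given $r_j\to0$, consider $r_j^\beta u(r_j\,\cdot)$ if $p\beta>\alpha$, and $r_j^\kappa w(r_j)^{1/(q-1)}u(r_j\,\cdot)$ if $p\beta\le\alpha$. By \eqref{univ}, a subsequence converges in $C^1_{loc}(\R^N\setminus\{0\})$ to a radial nonincreasing function $U\le Cr^{-\kappa}$. In $\R^N\setminus\{0\}$ it solves
$$-\Delta U=I_\alpha[U^p]U^q\quad(p\beta>\alpha),\qquad -\Delta U=U^q\quad(p\beta\le\alpha).$$
In the first case we used dominated convergence and $\alpha<p\beta<N$. We call $U$ a \emph{blow-up limit}. It is either zero or positive, and $v(r_jr)\to r^\kappa U(r)$ locally uniformly. If $U>0$, then $(\gamma,V)(r_jr)\to(\gamma_U,V_U)(r)$.

Below, $f\approx g$ means that $f/g$ has a positive finite limit as $r\to0$.

\begin{proposition}\label{serrin}
If $\kappa=n$, then $u\approx\Phi$.
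\end{proposition}

\begin{proof}
Let $y=r^nu$. Since $J\to0$, also $y\to0$. We claim that $V\to0$. If $p\beta\ge N$, this is Proposition \ref{rem}. If $\alpha<p\beta<N$, it follows from $V=y^{q-1}K_{pn}*y^p$. If $p\beta\le\alpha$, then $q=N/n$, and every blow-up limit $U$ vanishes. Indeed, otherwise $\gamma_U<n$ as in Lemma \ref{entire}, so $r^nU$ is increasing and bounded. Then $\dot J_U=(r^nU)^q$ contradicts the boundedness of $J_U$.

By Lemma \ref{small}, $\gamma\to n$. As $Z\to\infty$, \eqref{ric} gives
\begin{equation}\label{flux}
J\approx y,\qquad \dot J\approx\omega J^q,\qquad\text{where }\omega=r^{2-(q-1)n}w .
\end{equation}
Here $\omega=w$ if $p\beta\le\alpha$, and $\omega=K_{pn}*y^p$ if $p\beta\ge\alpha$.

Since $y$ is bounded and $\dot y/y\to0$, the quotient $y(t-s)/y(t)$ tends to $1$ as $t\to-\infty$. For every $\varepsilon>0$ it is at most $C_\varepsilon e^{\varepsilon|s|}$ when $t\le0$. Thus $K*y^p=(\int K+o(1))y^p$ for every integrable kernel $K$ with exponentially decaying tails. We now use \eqref{tails} and integrate \eqref{flux}, recalling that $L=-t$.

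\smallskip
\emph{Case 1: $p\beta<\alpha$.} Here $w$ is bounded, so $\dot J\approx J^q$ and $J\approx L^{-1/(q-1)}=L^{-n/2}$.

\smallskip
\emph{Case 2: $\alpha<p\beta<N$.} Here $\omega\approx J^p$, so $\dot J\approx J^{1+m}$ and $J\approx L^{-1/m}$.

\smallskip
\emph{Case 3: $p\beta=N$.} We have $M=\sigma\int_{-\infty}^ty^p$ and $\omega=M+O(y^p)$. By Fatou's lemma, $y^p=o(M)$. Hence $M\dot M\approx J^{p-q}\dot J$, where $p>q=\alpha/n$. Both $M$ and $J$ tend to $0$, so $\omega\approx J^{(p-q+1)/2}$. Then $\dot J\approx J^{1+m/2}$ and $J\approx L^{-2/m}$.

\smallskip
\emph{Case 4: $p\beta=\alpha$.} We have $\omega=w=E+O(1)$, where $E=\sigma\int_t^0y^p$. Also $-w\dot E\approx J^{p-q}\dot J$ and $p-q+1=(\alpha-2)/n$. So $E$ is bounded exactly when $\alpha>2$, and then we conclude as in Case 1. If $\alpha\le2$, then $w^2\approx E^2\approx\int_J^1s^{p-q}ds$. For $\alpha<2$ this gives $\omega\approx J^{(p-q+1)/2}$, and we conclude as in Case 3. For $\alpha=2$ it gives $\dot J\approx J^q|\log J|^{1/2}$. Then $J^{1-q}|\log J|^{-1/2}\approx L$, that is, $J\approx L^{-n/2}(\log L)^{-n/4}$.
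\end{proof}

\begin{proposition}\label{lower}
If $\kappa<n$, then $\liminf_{r\to0}v>0$.
\end{proposition}

\begin{proof}
By Proposition \ref{rem}, $p\beta<N$. If $v\to0$, then $V\to0$, so $\gamma\to n$. This contradicts $u\le Cr^{-\kappa}$. Hence $\limsup v>0$.

Suppose that $v(\rho_j)\to0$ for some $\rho_j\to0$, and take $0<\nu<\limsup v$. Let $r_j$ be the first radius above $\rho_j$ at which $v=\nu$. Then $r_j\to0$, and a corresponding blow-up limit has $U(1)=\nu$. So $U>0$, which forces $\rho_j/r_j\to0$. Therefore $r^\kappa U\le\nu$ on $(0,1]$.

It follows that $\limsup_{r\to0}V_U$ is at most $\Lambda(p\beta)\nu^m$ if $p\beta>\alpha$, and at most $\nu^{q-1}$ otherwise. For small $\nu$, Lemma \ref{small} applies with some $\varepsilon<n-\kappa$. Its second alternative contradicts $U\le Cr^{-\kappa}$. So $U$ is bounded, and it extends to a positive radial solution of \eqref{E} in $\R^N$. This contradicts Proposition \ref{nec}.
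\end{proof}

\begin{proposition}\label{limit}
Let $\kappa<n$. If \eqref{int} and \eqref{wedge} hold, then $r^\beta u\to A$. If $p\beta\le\alpha$, then $u\approx\Phi$.
\end{proposition}

\begin{proof}
Let $U$ be any blow-up limit and put $Y(t)=r^\kappa U(r)$. By Proposition \ref{lower}, $Y$ lies between two positive constants. Since $0\le\gamma_U<n$, both $\dot Y$ and $\ddot Y$ are bounded.

\smallskip
\emph{Case 1: \eqref{int} and \eqref{wedge} hold.} With $K=K_{p\beta}$,
$$-\ddot Y+(2\beta-n)\dot Y+\beta(n-\beta)Y=Y^q\,K*Y^p .$$
The only positive constant solution is $A$. Let $d=p-q-1$ and $F=Y^p-A^p$. Multiplying by $Y^d\dot Y$ and using $\dot Y/Y=\beta-\gamma_U$, we get
\begin{equation}\label{energy}
\int_{-T}^TD\,Y^d\dot Y^2\,dt=\Big[\tfrac12Y^d\dot Y^2+\mathcal B(Y)\Big]_{-T}^T+\frac1p\int_{-T}^T\dot F\,K*F\,dt .
\end{equation}
Here $\mathcal B$ is a smooth function on $(0,\infty)$, and $D=2\beta-n+\frac d2(\beta-\gamma_U)$. By \eqref{wedge}, $D$ has a positive lower bound. Indeed, $D\ge2\beta-n-\frac d2(n-\beta)$ if $d\ge0$, while for $d<0$
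$$2D\ge2(2\beta-n)+d\beta=(2\beta-n)+(2p\beta-N-\alpha).$$

We have $p\beta\le2+\alpha$ because $q\ge1$, and also $p\beta<N$. So $0\le2p\beta-N-\alpha<2$, and Proposition \ref{diss} shows that the right side of \eqref{energy} is bounded above. Hence $\dot Y\in L^2(\R)$, and $\dot Y\to0$ at $\pm\infty$. Every limit of translates of $Y$ at $\pm\infty$ is thus a positive constant solution, so $Y\to A$ at both ends. By Proposition \ref{diss} again, the upper limit of the right side of \eqref{energy} is at most $0$. So $Y\equiv A$. As $U$ was arbitrary, $r^\beta u\to A$.

\smallskip
\emph{Case 2: $p\beta\le\alpha$.} Now $-\ddot Y+(2\kappa-n)\dot Y+\kappa(n-\kappa)Y=Y^q$, and $2\kappa>n$ by Proposition \ref{nec}. The same argument, with $d=0$ and no convolution term, shows that $Y$ is constant. Hence $V\to\kappa(n-\kappa)$, and $y=r^\kappa u$ satisfies $y\approx w^{-1/(q-1)}$.

If $p\beta<\alpha$, then $w$ has a finite limit and we are done. If $p\beta=\alpha$, then $w=E+O(1)$ with $E=\sigma\int_t^0y^p$. Here $w$ is unbounded, since otherwise $y\approx1$ and $E\to\infty$. So $-\dot E\approx E^{-p/(q-1)}$. This gives $E\approx L^{(q-1)/m}$ and $y\approx L^{-1/m}$.
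\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
Symmetry is Lemma \ref{sym}, and \eqref{adm} is Proposition \ref{rem}. In the range \eqref{int}, the estimate \eqref{order} follows from \eqref{univ} and Proposition \ref{lower}. The remaining statements are Propositions \ref{serrin} and \ref{limit}. \qed

\section{Existence}

We first collect two facts about Liouville pairs.

\begin{lemma}\label{comp}
Let $(p_j,q_j)\to(p,q)$. Let $U_j>0$ be radial and nonincreasing, and let $W_j=a_jI_\alpha[U_j^{p_j}]+b_j$ with $a_j,b_j\ge0$. Assume that $U_j(0)=W_j(0)=1$ and that $-\Delta U_j-W_jU_j^{q_j}\to0$ locally uniformly in $\R^N$. Then $(p,q)$ is not a Liouville pair.

In particular, the set of Liouville pairs is open in $\{p>0,\ q\ge1\}$.
\end{lemma}

\begin{proof}
Since $U_j,W_j\le1$, a subsequence of $U_j$ converges in $C^1_{loc}$ to a superharmonic function $U\ge0$ with $U(0)=1$. So $U>0$. Then $W_j(0)=1$ bounds $a_j$, and we may assume $a_j\to a$. In the formula
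$$W_j(x)=1+a_j\int\big(|x-y|^{\alpha-N}-|y|^{\alpha-N}\big)U_j(y)^{p_j}dy,$$
the region $|y|>R\ge2|x|$ contributes at most $C|x|W_j(0)/R$ in absolute value. If $a=0$, it follows that $W_j\to1$. If $a>0$, Fatou's lemma gives $b:=1-aI_\alpha[U^p](0)\ge0$, and $W_j\to aI_\alpha[U^p]+b$. Thus $U$ solves \eqref{E}.

For the last statement, note that any entire solution of \eqref{E} can be normalized in this way by passing to $cU(\lambda\,\cdot)$.
\end{proof}

\begin{lemma}\label{liou}
Each of the following conditions implies that $(p,q)$ is a Liouville pair:

$(i)$ $\kappa=n$;

$(ii)$ $q=p-1$ and $p<\frac{N+\alpha}n$;

$(iii)$ $\alpha>n$, $p=\frac{2N}n$ and $q=\frac{2\alpha}n-1$.
\end{lemma}

\begin{proof}
Let $U$ be a positive radial entire solution of \eqref{E}. In each case $q<\frac{N+2}n$, so $a>0$ and $U\le Cr^{-\beta}$.

$(i)$ The function $r^nU$ is increasing, and it is bounded because $\beta\ge n$. So $J_U$ is bounded. But \eqref{wlow} gives $\dot J_U=V_Ur^nU\ge c$ for $r\ge1$, a contradiction.

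For the other cases we use the Pohozaev function
$$H=r^nU^2\Big(\frac{V_U}{q+1}-\frac{\gamma_U(n-\gamma_U)}2\Big).$$
It satisfies $|H|\le Cr^nU^2$ and
\begin{equation}\label{poh}
(q+1)\sigma H(r)=\int_{B_r}U^{q+1}\Big[\Big(N-\frac{(q+1)n}2\Big)W+x\cdot\nabla W\Big]dx .
\end{equation}
Put $F=U^p$. Since $|x\cdot\nabla F|\le pnF$, scaling gives $|x\cdot\nabla I_\alpha[F]|\le CI_\alpha[F]$.

$(ii)$ Here $2\beta>n$. So $H\to0$ at infinity, and $WF=r^{-2}V_UU^2$ is integrable. The function $\Theta(\lambda)=\int F(x)I_\alpha[F](\lambda x)\,dx$ satisfies $\lambda^{N-\alpha}\Theta(\lambda)=\Theta(1/\lambda)$, so $\Theta'(1)=-\frac{N-\alpha}2\Theta(1)$. Letting $r\to\infty$ in \eqref{poh}, we get the contradiction
$$0=a\,\frac{N+\alpha-pn}2\,\Theta(1)+\frac{2N-pn}2\int bF>0 .$$

$(iii)$ The bracket in \eqref{poh} is now $(N-\alpha)W+x\cdot\nabla W$. Let $P(s)$ be its integral over $B_s$. The function
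$$\lambda\mapsto\lambda^{N-\alpha}\int_{B_s}I_\alpha[F](\lambda x)\,dx=\int F(y)I_\alpha[1_{B_s}](y/\lambda)\,dy$$
is nondecreasing, so $P\ge0$. Clearly $P(s)>0$ for small $s$. The right side of \eqref{poh} equals $U(r)^{q+1}P(r)-\int_0^r(U^{q+1})'P\,ds$, so $H\ge c>0$ for $r\ge1$. Hence $U\ge cr^{-n/2}$ there, and
$$V_U\ge cr^{2+\alpha-N}U^{q-1}\int_{B_r}U^p\ge c\log r .$$
This contradicts Lemma \ref{entire}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Necessity and the last statement follow from Propositions \ref{nec} and \ref{rem}. Assume now that $(p,q)$ is a Liouville pair satisfying \eqref{adm}.

Put $h=\cosh(x_1/2)$ and $\ell(u)=\int uh$, so that $\ell(G*f)=\frac43\ell(f)$. For a nonnegative radial nonincreasing function $u$,
\begin{equation}\label{decay}
u(r)\le C\ell(u)\,r^{-N}e^{-r/4}.
\end{equation}
Call a family of functions $f\ge0$ \emph{tight} if $\ell(f)$ is bounded and $\int_{|x|>R}fh\to0$ uniformly as $R\to\infty$. Convolution with $G$ preserves tightness. Let $\mathcal C$ be the cone of continuous, nonnegative, radial nonincreasing functions on $\R^N$ with $\ell(u)<\infty$. For $\eta\in\mathcal C\cap C_c^\infty$ consider the problem
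\begin{equation}\label{app}
u=G*(I_\alpha[u^p]u^q+s\eta),\qquad u\in\mathcal C,\quad0<\ell(u)\le1,\quad 0\le s\le1 .
\end{equation}

\smallskip
\emph{Step 1: the solutions of \eqref{app} satisfy $u(0)\le C_\eta$, and those with $s=0$ satisfy $\ell(u)\ge\delta_*$ for some $\delta_*\in(0,1)$.}
Otherwise there are solutions $u_j$ with $u_j(0)\to\infty$, or with $s_j=0$ and $\ell(u_j)\to0$. In both cases $Z_j(0)$ is unbounded. In the first case this follows from \eqref{lin}. In the second, a bound on $Z_j(0)$ would give $u_j(0)\to0$ by \eqref{lin}, and then $Z_j(0)\to0$ by \eqref{decay}. But $\int G=1$ implies $Z_j(0)\ge1$.

Along a subsequence, $\rho_j=Z_j(0)^{-1/2}\to0$. Lemma \ref{comp} applies to $U_j=u_j(\rho_j\,\cdot)/u_j(0)$ and $W_j=w_j(\rho_j\,\cdot)/w_j(0)$, and gives a contradiction.

\smallskip
\emph{Step 2: approximate solutions.}
Fix $\delta\in(0,\delta_*)$. Choose $\eta_j\in\mathcal C\cap C_c^\infty(B_{1/j})$ with $\ell(G*\eta_j)=1$. We work in the Banach space of continuous functions with the norm
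$$\|u\|=\ell(|u|)+(jC_{\eta_j})^{-1}\|u\|_\infty .$$
This norm is additive on $\mathcal C$, so $\mathcal K=\{u\in\mathcal C:\|u\|=\delta\}$ is closed and convex.

Let $Su=G*(Zu)$. By \eqref{decay}, the map $u\mapsto Z$ is continuous and bounded from $\mathcal K$ to $L^\infty$, and $Z\to0$ at infinity uniformly on $\mathcal K$. So $S:\mathcal K\to\mathcal C$ is continuous. Its image is tight and bounded in $C^1$, hence relatively compact. By Schauder's theorem, the map
$$u\longmapsto\frac{\delta}{\max\{\delta,\|Su\|\}}\Big(Su+(\delta-\|Su\|)_+\frac{G*\eta_j}{\|G*\eta_j\|}\Big)$$
has a fixed point $u_j\in\mathcal K$.

If $\|Su_j\|>\delta$, then $u_j=\theta Su_j$ with $0<\theta<1$. Then $\theta^{1/m}u_j$ solves \eqref{app} with $s=0$ and $\ell<\delta_*$, contrary to Step 1. So $u_j$ solves \eqref{app} with $\eta=\eta_j$, and Step 1 gives $\delta-1/j\le\ell(u_j)\le\delta$.

\smallskip
\emph{Step 3: passage to the limit.}
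By Lemma \ref{bound} and \eqref{decay}, $u_j\le CG$ in $B_1$. Moreover, a subsequence converges locally uniformly in $\R^N\setminus\{0\}$ to a function $u$ that is either zero or positive. We claim that $u_j^p\to u^p$ in $L^1(\R^N)$. If $p\beta<N$, this follows from \eqref{univ} and \eqref{decay}.

If $p\beta=pn=N$, then $n(p-q)=N-\alpha$. Since $u_j/G$ is nondecreasing, $y_j=r^nu_j$ satisfies $y_j(\rho)\le Cy_j(r)$ for $\rho\le r\le1$. Using \eqref{wlow} and $\int w_ju_j^q\le1$, we get
$$M_j(r)^2=2\int_{B_r}M_j(|x|)u_j^p\,dx\le C\int_{B_r}y_j^{p-q}w_ju_j^q\,dx\le Cy_j(r)^{p-q}.$$
So $u\in L^p$ by Fatou's lemma, and then $r^nu\to0$ as $r\to0$. The same inequality now gives $\lim_{r\to0}\limsup_jM_j(r)=0$. This proves the claim.

Thus $w_j\to I_\alpha[u^p]$ locally uniformly away from $0$, and $Z_j\to0$ at infinity uniformly in $j$. By \eqref{app}, the family $\{u_j\}$ is tight, so $\ell(u)=\delta$. Hence $u$ is a solution of \eqref{eq}. If it were bounded, it would solve \eqref{app} with $s=0$, contrary to Step 1. \qed

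\medskip
\noindent\textbf{Proof of Corollary \ref{C}.}
Subcritical pairs satisfy the stated conditions, and for them existence is \cite[Theorem 1.2]{CZ}. Let $(p,p-1)$ be supercritical. If $p\ge\frac{N+\alpha}n$, Theorem \ref{T2} gives nonexistence. If $p<\frac{N+\alpha}n$, the pair is a Liouville pair by Lemma \ref{liou}, so existence is equivalent to \eqref{adm}.

Now $p\beta\ge N$ means $p\le\frac{2N}{2N-2-\alpha}$, and $\frac{2N}{2N-2-\alpha}-\frac Nn$ has the sign of $\alpha-2$. So \eqref{adm} fails exactly on the excluded interval. Finally, $2p\beta-N-\alpha=2\beta-n>0$, so \eqref{wedge} holds and Theorem \ref{T1} gives convergence. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}.}
The pair in Lemma \ref{liou}$(iii)$ lies on the line $p\beta=N$, that is, $p(\alpha-n)=N(q-1)$. It has $\beta=n/2$. By Lemma \ref{comp}, this line contains a Liouville pair $(p_1,q_1)$ with $q_1>1$ and $\beta_1=N/p_1<n/2$. The planar system
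\begin{equation}\label{plane}
\dot\gamma=V-\gamma(n-\gamma),\qquad\dot V=(q_1-1)(\beta_1-\gamma)V
\end{equation}
has the equilibrium $(\beta_1,\beta_1(n-\beta_1))$. The Jacobian there has trace $2\beta_1-n<0$ and positive determinant. So there is a small closed ellipse $\mathcal E\subset\{V\ge c_0\}$, with $c_0>0$, centered at the equilibrium, on whose boundary the field \eqref{plane} points strictly inward.

Consider pairs $(p,q)$ near $(p_1,q_1)$ with $\varepsilon:=N-p\beta>0$. They form an open set, satisfy \eqref{int}, and are Liouville pairs. Let $u$ be a singular solution with $\ell(u)\le1$. The constants below are independent of $(p,q)$ and $u$.

By \eqref{univ} and \eqref{decay}, $v=r^\beta u$ and $\frac d{dt}v^p$ are bounded by $C$ on $\R$. Put
$$\omega=r^{p\beta-\alpha}w=K_{p\beta}*v^p,\qquad\mu(t)=\sigma\int_0^\infty e^{-\varepsilon s}v(t-s)^p\,ds .$$
By \eqref{tails}, the kernel $K_{p\beta}(s)-\sigma e^{-\varepsilon s}1_{s>0}$ is bounded in $L^1(\R)$. Hence
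\begin{equation}\label{mu}
\dot\mu=\sigma v^p-\varepsilon\mu,\qquad\varepsilon\mu\le C,\qquad|\omega-\mu|+|\dot\omega|\le C .
\end{equation}
Since $V=\omega v^{q-1}$, we have
\begin{equation}\label{pert}
\dot\gamma=V-\gamma(n-\gamma)-r^2,\qquad\dot V=\big((q-1)(\beta-\gamma)+\dot\omega/\omega\big)V .
\end{equation}

Suppose that $v$ converges as $r\to0$. The limit is positive by Theorem \ref{T1}, so every blow-up limit equals $Ar^{-\beta}$. Thus $(\gamma,V)$ tends to $(\beta,\beta(n-\beta))$, which is an interior point of $\mathcal E$. Let $t_1$ be the first time at which $(\gamma,V)$ reaches $\partial\mathcal E$, if there is one. On $(-\infty,t_1]$ we have $V\ge c_0$, so \eqref{mu} gives
$$\dot\mu\ge c(\mu+C)^{-p/(q-1)}-\varepsilon\mu .$$
The right side is decreasing in $\mu$, and its zero $\mu_\varepsilon$ tends to $\infty$ as $\varepsilon\to0$. If $\mu(t_1)<\mu_\varepsilon$, then $\dot\mu$ has a positive lower bound on $(-\infty,t_1]$, contradicting $\mu>0$. So $\mu(t_1)\ge\mu_\varepsilon$, and $|\dot\omega/\omega|\le C/(\mu_\varepsilon-C)$ at $t_1$.

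Consequently we can fix $r_0\in(0,1)$ and shrink the neighborhood of $(p_1,q_1)$ so that, if $t_1\le\log r_0$, the velocity \eqref{pert} points strictly into $\mathcal E$ at $t_1$. This is impossible at a first hitting time. We have shown that convergence of $v$ implies $V(r_0)\ge c_0$.

Now fix such a pair, and take the solutions of Theorem \ref{T2} with $\ell(u)=\delta$. By \eqref{mu} and \eqref{decay}, $V(r_0)\le C\varepsilon^{-1}\delta^{q-1}$. This is less than $c_0$ for all small $\delta$, so for these solutions $v$ does not converge. Together with \eqref{order}, this proves the theorem. \qed

\section{Appendix}

Let $F\ge0$ be radial and let $z\in\R$. Polar coordinates give
\begin{equation}\label{conv}
r^{z-\alpha}I_\alpha[F]=K_z*(r^zF),
\end{equation}
where the convolution is in $t=\log r$ and
$$K_z(s)=e^{(z-\frac{N+\alpha}2)s}\int_{S^{N-1}}(2\cosh s-2\theta_1)^{\frac{\alpha-N}2}d\theta .$$
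The kernel $K_z$ is locally integrable, and
\begin{equation}\label{tails}
K_z(s)=\sigma\big(1+O(e^{-|s|})\big)\begin{cases}e^{(z-N)s},&s\ge1,\\ e^{(z-\alpha)s},&s\le-1.\end{cases}
\end{equation}
For $\alpha<\operatorname{Re}z<N$, the Riesz composition formula \cite[Section 5.10]{LL} and analytic continuation give
\begin{equation}\label{Lambda}
\int_\R K_z=\Lambda(z)=\pi^{N/2}\,\frac{\Gamma(\frac\alpha2)\,\Gamma(\frac{N-z}2)\,\Gamma(\frac{z-\alpha}2)}{\Gamma(\frac{N-\alpha}2)\,\Gamma(\frac z2)\,\Gamma(\frac{N+\alpha-z}2)} .
\end{equation}

\begin{proposition}\label{corr}
Let $g,F,\psi$ be positive, radial and nonincreasing, with $gI_\alpha[F]$ and $gI_\alpha[\psi F]$ integrable. Then, for every ball $B=B_R$ centered at $0$,
$$\int_BgI_\alpha[\psi F]\int_{B^c}gI_\alpha[F]\ge\int_BgI_\alpha[F]\int_{B^c}gI_\alpha[\psi F].$$
\end{proposition}

\begin{proof}
We use the classical factorization of the radial Riesz kernel; see \cite{R}. For $\rho<r$, Euler's integral for the hypergeometric function gives
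\begin{align*}
\int_{S^{N-1}}|re_1-\rho\theta|^{\alpha-N}d\theta&=\sigma r^{\alpha-N}\,{}_2F_1\Big(\frac{N-\alpha}2,1-\frac\alpha2;\frac N2;\frac{\rho^2}{r^2}\Big)\\
&=c\,(r\rho)^{2-N}\int_0^\rho\big[(r^2-s^2)(\rho^2-s^2)\big]^{\frac\alpha2-1}s^{N-\alpha-1}ds .
\end{align*}
Put
$$\mathcal Ag(s)=\int_s^\infty g(r)(r^2-s^2)^{\frac\alpha2-1}r\,dr=\int_0^\infty g\big(\sqrt{s^2+\tau^2}\big)\tau^{\alpha-1}d\tau .$$
By Tonelli's theorem, for all nonnegative radial functions,
$$\int gI_\alpha[F]=c\int_0^\infty\mathcal Ag\;\mathcal AF\;s^{N-\alpha-1}ds .$$
Under our assumptions, $\mathcal Ag$, $\mathcal AF$ and $\mathcal A[\psi F]$ are positive and nonincreasing, and therefore finite for $s>0$.

We claim that $\mathcal A[g1_B]/\mathcal A[g1_{B^c}]$ is nonincreasing. It vanishes for $s\ge R$, so let $s<R$. If $\alpha\le2$, the numerator is nonincreasing by the second formula for $\mathcal A$, and the denominator is nondecreasing by the first. If $\alpha>2$, the same holds after dividing both by $(R^2-s^2)^{\alpha/2-1}$. Indeed, $(r^2-s^2)_+/(R^2-s^2)$ is nonincreasing in $s$ for $r<R$ and nondecreasing for $r>R$.

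So $\mathcal A[g1_B]/\mathcal Ag$ is nonincreasing. Applying this to $F$ and to the level sets of $\psi$ shows that $\mathcal A[\psi F]/\mathcal AF$ is also nonincreasing. Chebyshev's integral inequality for the finite measure $\mathcal Ag\,\mathcal AF\,s^{N-\alpha-1}ds$ now gives
$$\int_BgI_\alpha[\psi F]\int_{\R^N}gI_\alpha[F]\ge\int_BgI_\alpha[F]\int_{\R^N}gI_\alpha[\psi F],$$
which is equivalent to the assertion.
\end{proof}

\begin{proposition}\label{diss}
Let $z=\frac{N+\alpha}2+\tau<N$ with $0\le\tau\le1$. Let $F\in C^1(\R)$, with $F$ and $\dot F$ bounded. Then $Q(T)=\int_{-T}^T\dot F\,K_z*F\,dt$ is bounded above. If moreover $F,\dot F\to0$ at $\pm\infty$, then $\limsup_{T\to\infty}Q(T)\le0$.
\end{proposition}

\begin{proof}
We have $\widehat K_z(\xi)=\int K_z(s)e^{-i\xi s}ds=\Lambda(z-i\xi)$. For $\xi>0$ put
$$c_j=\frac{N-\alpha}2+2j>\tau,\qquad\vartheta(c)=\int_{c-\tau}^{c+\tau}\frac{\xi\,ds}{s^2+\xi^2}.$$
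By \eqref{Lambda} and the product formula for $\Gamma$, an argument of $\widehat K_z(\xi)$ is
$$-\sum_{j\ge0}\big(\vartheta(c_j)-\vartheta(c_j+\alpha)\big).$$
Each summand is nonnegative. Since $\tau\le1$, the intervals $(c_j-\tau,c_j+\tau)$ are disjoint subsets of $(0,\infty)$, so the sum is at most $\pi/2$. As $K_z$ is real, it follows that $\xi\operatorname{Im}\widehat K_z(\xi)\le0$ for all $\xi$.

Let $F_T=\chi_TF$, where the cutoff $\chi_T$ equals $1$ on $[-T,T]$, vanishes outside $[-T-1,T+1]$, and is bounded in $C^1$. By Plancherel's theorem,
$$\int_\R\dot F_T\,K_z*F_T\,dt=\frac1{2\pi}\int_\R\xi\operatorname{Im}\widehat K_z\,|\widehat{F_T}|^2\,d\xi\le0 .$$
By \eqref{tails}, the left side differs from $Q(T)$ by at most
$$C\int_{T\le|t|\le T+1}(|F|+|\dot F|)\,dt+C\int_{-T}^T|\dot F(t)|e^{-c(T-|t|)}dt .$$
Both statements follow.
\end{proof}

\end{document}
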